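\documentclass[reqno]{amsart}

\usepackage{mathtools,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ti}{\textup i}
\newcommand{\ve}{\varepsilon}
\newcommand{\Oh}{\mathcal O}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Real zeroes of three-colour polynomials]
{Real zeroes of special polynomials related to the three-colour model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The partition function of the three-colour model with domain wall boundary conditions is built from certain polynomials $p_n(\zeta)$, which are essentially tau functions of Painlev\'e VI. We prove Rosengren's conjectures that $p_n$ has exactly $[(n+1)/2]$ real zeroes and that none of them lies in the interval $-2<\zeta<-1/2$. We also locate the zeroes of the related two-variable polynomials $P_n(x,\zeta)$ when $\zeta$ is in this interval. The proof identifies $p_n$ with the determinant of a quadratic form, whose signature changes monotonically between two cusps.
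\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the real zeroes of a sequence of polynomials $p_n(\zeta)$, which begins
$$p_0=1,\qquad p_1=3\zeta+1,\qquad p_2=5\zeta^3+15\zeta^2+7\zeta+1.$$
In general, $p_n$ has degree $n(n+1)/2$.

The polynomials come from the three-colour model. Its states are the colourings of a chessboard in which neighbouring squares get different colours, and each of the three colours carries its own weight. Baxter \cite{b} solved the model with periodic boundary conditions. With domain wall boundary conditions the states correspond to alternating sign matrices, so the case of equal weights is the enumeration settled by Zeilberger \cite{z} and Kuperberg \cite{ku}. For arbitrary weights, Rosengren \cite{r1} expressed the partition function through $p_n$ and its reciprocal polynomial.

It was later found that $p_n$ belongs to a large family of special functions \cite{r2}. The family also contains the polynomials of Bazhanov and Mangazeev \cite{bm} for the supersymmetric eight-vertex model. Up to elementary factors, its one-variable members are tau functions of Painlev\'e VI \cite{r3}. In this setting $\zeta$ is a modular function, and the values $0$, $\pm1$, $-2$, $-1/2$, $\infty$ are the cusps.

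On the basis of numerical experiments, Rosengren conjectured that $p_n$ has exactly $[(n+1)/2]$ real zeroes, and that it has none in the interval $-2<\zeta<-1/2$ \cite[Conj.\ 3.10 and 3.11]{r1}. He showed that the first conjecture implies the second one, together with interlacing properties for $p_n$ and for a two-variable extension $P_n(x,\zeta)$ \cite[Prop.\ 3.12 and 3.13]{r1}. Two further statements were left unproved in \cite[\S 3.2]{r1}. One is that a certain linear equation used to compute $p_n$ has relatively prime coefficients. The other describes the position of the zeroes of $P_n$. As far as we know, all these questions have remained open. We answer them in Theorems \ref{t1}--\ref{t3}. We do not consider the conjectures in \cite{r1} on the coefficients of $p_n$, or the question of irreducibility.

Real zeroes have been counted for other special polynomials of Painlev\'e type. Roffelsen \cite{ro} did this for the Yablonskii--Vorob'ev polynomials, and Roffelsen and Stokes \cite{rs} for the generalized Okamoto polynomials. For Painlev\'e VI, Eremenko and Gabrielov \cite{eg2} gave a geometric method for counting special points of real solutions. They also classified spherical rectangles \cite{eg1}. For the angles $\pi(1/2,\,n+3/2,\,1/2,\,n+1/2)$ their classification yields $[(n+1)/2]$ families of each of two types. This is presumably a geometric counterpart of our count, but we make no use of it.

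Our approach is analytic. In \S\ref{ps}, we write $p_n$ as a Toeplitz determinant formed from two branches of a cubic algebraic function. Reversing the order of the rows, we obtain the matrix of a quadratic form. In \S\ref{vs}, we compute the derivative of this form on a null vector, and find a multiple of a second form. In \S\ref{rs}, we show that both forms are definite on large subspaces when $\zeta$ is real. This rules out zeroes in all intervals but one, where it forces the eigenvalues to cross the origin in one direction only. The number of zeroes is then determined by the signatures at the two bounding cusps, which are found in \S\ref{cs}. The proofs are completed in \S\ref{fs}.

\section{Preliminaries}\label{ps}

\subsection{Notation}
We write $[x]$ for the integer part of $x$, $\delta(n)=[n^2/4]$, and $\xi^{(n)}$ for $n$ copies of $\xi$. A complex number $\zeta$ is called \emph{regular} if it is different from $0$, $\pm 1$, $-2$ and $-1/2$.

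We recall the definitions from \cite[\S 3]{r1}. Let
$$f(x)=(\zeta+2)x-\zeta,\qquad g(x)=(x-1)(x-\zeta),\qquad h(x)=x^2(x-2\zeta-1),$$
\begin{align*}
F(x,y,z)&=\frac 1{(y-x)(z-x)(z-y)}\det\begin{pmatrix}f(x)&f(y)&f(z)\\ g(x)&g(y)&g(z)\\ h(x)&h(y)&h(z)\end{pmatrix},\\
G(x,y)&=\frac{f(x)h(y)-f(y)h(x)}{y-x}.
\end{align*}
The function
\begin{multline}\label{sn}
S_n(x_1,\dots,x_n,y_1,\dots,y_n,z)\\
=\frac{\prod_{i,j=1}^nG(x_i,y_j)}{\prod_{1\leq i<j\leq n}(x_j-x_i)(y_j-y_i)}\det_{1\leq i,j\leq n}\left(\frac{F(x_i,y_j,z)}{G(x_i,y_j)}\right)
\end{multline}
is a symmetric polynomial. With
$$\xi_0=2\zeta+1,\qquad \xi_1=\frac{\zeta}{\zeta+2},\qquad \xi_2=\frac{\zeta(2\zeta+1)}{\zeta+2},$$
one defines $P_n$ and $p_n$ by
\begin{subequations}\label{pd}
\begin{multline}
S_n\big(\xi_0^{(n)},\xi_1^{(n)},x\big)=(-1)^{\binom{n+1}2}\zeta^{n^2}(1+\zeta)^{n^2}(1+2\zeta)^{\delta(n-1)}\\
\times\left(1+\frac\zeta2\right)^{\delta(n-1)-n^2}P_n(x,\zeta),
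\end{multline}
\begin{equation}
P_n(\xi_0,\zeta)=(1+2\zeta)^{[n/2]}p_n(\zeta).
\end{equation}
\end{subequations}
It is proved in \cite{r1} that $P_n$ is a polynomial of degree $n$ in $x$ and that $p_n$ is a polynomial of degree $n(n+1)/2$. Our proofs need nothing else from that paper.

Let $\tilde p_n(\zeta)=\zeta^{n(n+1)/2}p_n(1/\zeta)$. It is convenient to alternate between $p_n$ and $\tilde p_n$, writing
$$(\pi_n,\tilde\pi_n)=\begin{cases}(p_n,\tilde p_n),& n\text{ odd},\\ (\tilde p_n,p_n),& n\text{ even}.\end{cases}$$

\subsection{Statement of results}
Let $\zeta_\ast\approx-0.083$ be the solution of $\zeta+\zeta^{-1}=-7-3\sqrt 3$ in the interval $-1/2<\zeta<0$. Throughout, $n\geq 1$.

\begin{theorem}\label{t1}
The polynomial $p_n$ has exactly $[(n+1)/2]$ real zeroes. They lie in the interval $-1/2<\zeta\leq\zeta_\ast$ if $n$ is odd, and in $1/\zeta_\ast\leq\zeta<-2$ if $n$ is even. Moreover, if $\zeta_{n,1}<\zeta_{n,2}<\dotsb$ are the real zeroes of $\pi_n$, then
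\begin{equation}\label{il}\zeta_{n+1,k}<\zeta_{n,k}<\zeta_{n+1,k+1},\end{equation}
each inequality holding whenever both its sides are defined.
\end{theorem}

This proves \cite[Conj.\ 3.10 and 3.11]{r1}, so that \cite[Prop.\ 3.12 and 3.13]{r1} hold unconditionally.

\begin{theorem}\label{t2}
All complex zeroes of $p_n$ are simple. The polynomials $(\zeta+1)^2p_{n-1}$ and $\zeta^{n+1}\tilde p_n$ are relatively prime.
\end{theorem}

The last two polynomials are the coefficients of the linear equation in \cite[Thm.\ 3.7]{r1}. Their coprimality is suggested there without proof.

\begin{theorem}\label{t3}
If $-2<\zeta<-1/2$ and $\zeta\neq-1$, then $P_n(x,\zeta)$ has $n$ distinct zeroes in the open interval with endpoints $\xi_2$ and $1$.
\end{theorem}

Note that $0<\xi_2<1$ for $-1<\zeta<-1/2$, and that $\xi_2>1$ for $-2<\zeta<-1$. Thus, Theorem \ref{t3} confirms and sharpens the numerical observation in \cite{r1} that the zeroes lie in $0<x<1$ and in $x>1$, respectively.

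\subsection{A cubic covering}
We will work with the rational functions
$$u=\frac{g(x)}{f(x)},\qquad v=\frac{h(x)}{f(x)}.$$
Put
$$\eta=\frac{2\zeta+1}{\zeta+2},\qquad v_2=-\eta^3,\qquad v_3=-\zeta.$$
Direct computation gives
\begin{gather}
\label{vf}v-v_2=\frac{(x-\eta)^2(x-\xi_2)}{f(x)},\qquad v-v_3=\frac{(x-\zeta)^2(x-1)}{f(x)},\\
\label{vp}\frac{dv}{dx}=\frac{2(\zeta+2)x(x-\zeta)(x-\eta)}{f(x)^2},\qquad v_3-v_2=\frac{(1+\zeta)(1-\zeta)^3}{(\zeta+2)^3},\\
\label{uv}u=\frac{v-v_3}{x-\zeta}.
\end{gather}
Hence, for regular $\zeta$, the map $x\mapsto v$ has degree three and is simply branched over the four distinct points $0$, $\infty$, $v_2$, $v_3$. The unramified preimages of these points are $\xi_0$, $\xi_1$, $\xi_2$, $1$. By \eqref{uv}, $u$ generates $\mathbb C(x)$ over $\mathbb C(v)$.

We may use $v$ as a local coordinate at $\xi_0$, and $1/v$ at $\xi_1$. For any rational function $\Phi$ of $x$, we write $\Phi_0$ and $\Phi_1$ for its expansions in powers of $v$ at these two points. In particular,
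$$u_0=\sum_{k\geq 0}a_kv^k,\qquad u_1=\sum_{k\leq 1}b_kv^k,$$
where
\begin{equation}\label{ab}a_0=\frac{\zeta}{\zeta+1},\qquad b_1=-\frac{\zeta+2}{\zeta(\zeta+1)}.\end{equation}
The coefficients are rational functions of $\zeta$. The $a_k$ can have finite poles only at $-1$ and $-1/2$, and the $b_k$ only at $0$, $-1$ and $-2$. Our main object is the formal series
$$w=u_0-u_1=\sum_{k=-\infty}^\infty w_kv^k.$$

The substitution $(x,\zeta)\mapsto(1/x,1/\zeta)$ takes
\begin{equation}\label{inv}(f,g,h)\quad\text{to}\quad\frac 1{\zeta x^3}\,(-h,\,xg,\,-f).\end{equation}
It thus interchanges the roles of $\xi_0$ and $\xi_1$, replaces $v$ by $1/v$ and, by \eqref{uv}, replaces $u$ by $-1-\zeta(u+1)/v$. Consequently,
\begin{equation}\label{ws}w_k(1/\zeta)=\zeta\, w_{1-k}(\zeta).\end{equation}

\subsection{Toeplitz determinants}

\begin{lemma}\label{tl}
Let $\zeta$ be regular, and suppose that $z=\xi_0$ or $v(z)\neq 0,\infty$. Put
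$$U=\frac{u-u(z)}{v-v(z)},\qquad U_0-U_1=\sum_kW_kv^k.$$
Then $P_n(z,\zeta)$ is a non-zero multiple of $\det_{0\leq i,j<n}(W_{i-j})$.
\end{lemma}

\begin{proof}
Write $s=v(x)$ and $t=v(y)$. Subtracting the last column from the other two in the determinant $F/f(x)f(y)f(z)$ gives
$$\frac{F(x,y,z)}{G(x,y)}=f(z)\,\frac{s-v(z)}{x-z}\cdot\frac{t-v(z)}{y-z}\cdot\frac{U(x)-U(y)}{t-s}.$$
For $x$ near $\xi_0$ and $y$ near $\xi_1$, we expand $1/(t-s)$ in powers of $s/t$ and obtain
$$\frac{F(x,y,z)}{G(x,y)}=\phi(x)\psi(y)\sum_{i,j\geq 0}W_{i-j}\,s^it^{-j},$$
where
$$\phi(x)=f(z)\,\frac{s-v(z)}{x-z},\qquad \psi(y)=\frac{1-v(z)/t}{y-z}.$$
In the limit $x_i\to\xi_0$, $y_j\to\xi_1$, the expression \eqref{sn} becomes $G(\xi_0,\xi_1)^{n^2}$ times the determinant of Taylor coefficients of $F/G$. The passage from powers of $x-\xi_0$ to the functions $\phi(x)s^i$ is triangular, and likewise in $y$. Hence,
\begin{multline}\label{st}
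S_n\big(\xi_0^{(n)},\xi_1^{(n)},z\big)\\
=G(\xi_0,\xi_1)^{n^2}\big(\phi(\xi_0)\psi(\xi_1)\big)^n\big(v'(\xi_0)\,(1/v)'(\xi_1)\big)^{\binom n2}\det_{0\leq i,j<n}(W_{i-j}).
\end{multline}
Here $\phi(\xi_0)\psi(\xi_1)\neq 0$ and
$$G(\xi_0,\xi_1)=\frac{2\zeta^2(\zeta+1)^2}{(\zeta+2)^2},\quad v'(\xi_0)=\frac{(2\zeta+1)^2}{2(\zeta+1)^2},\quad (1/v)'(\xi_1)=-\frac{(\zeta+2)^4}{2\zeta^2(\zeta+1)^2}.$$
The result now follows from \eqref{pd}.
\end{proof}

Other determinant formulas for $p_n$ are given in \cite{r1,r4}. We need the following ones.

\begin{proposition}
With $d(n)=n(n+1)-\delta(n)$, one has
\begin{subequations}\label{pt}
\begin{align}
\label{pta}p_n(\zeta)&=\frac{\zeta^n(1+2\zeta)^{d(n)}(1+\zeta/2)^{d(n-1)}}{2^n(1+\zeta)^{n^2}}\det_{0\leq i,j<n}(w_{1+i-j}),\\
\label{ptb}\tilde p_n(\zeta)&=\frac{(\zeta+2)^{d(n)}(\zeta+1/2)^{d(n-1)}}{2^n(1+\zeta)^{n^2}}\det_{0\leq i,j<n}(w_{i-j}).
\end{align}
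\end{subequations}
\end{proposition}

\begin{proof}
When $z=\xi_0$, we have $W_k=w_{k+1}$, $\phi(\xi_0)=(2\zeta+1)^2$ and $\psi(\xi_1)=-(\zeta+2)/2(\zeta+1)^2$. The right-hand side of \eqref{st} then reduces to
$$(-1)^{\binom{n+1}2}\frac{\big(\zeta(2\zeta+1)\big)^{n(n+1)}}{(\zeta+2)^{n}}\det_{0\leq i,j<n}(w_{1+i-j}).$$
Comparing with \eqref{pd} and using $\delta(n-1)+[n/2]=\delta(n)$ gives \eqref{pta}. The identity \eqref{ptb} follows from \eqref{ws}, since $\delta(n)+\delta(n-1)=\binom n2$.
\end{proof}

For instance, $w_1=2(\zeta+1)(3\zeta+1)/\zeta(2\zeta+1)^2$, in agreement with $p_1=3\zeta+1$.

For a Laurent polynomial $B$ in $v$, let $L[B]$ be the constant term of $Bw$. We introduce the symmetric bilinear forms
$$Q_e(B,C)=L[v^{-e}BC],\qquad e=0,1.$$
For $l,m\geq 0$, let $V_{l,m}$ be the span of $v^{-l},\dots,v^m$. The determinant of $Q_e$ on this space is
$$H^e_{l,m}=\det_{-l\leq i,j\leq m}(w_{e-i-j}).$$
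Reversing the order of the rows, we see that
\begin{equation}\label{ht}H^e_{l,m}=\pm\det_{0\leq i,j<n}(w_{k+i-j}),\qquad n=l+m+1,\quad k=e+l-m.\end{equation}
Thus, \eqref{pt} gives
\begin{equation}\label{ph}\pi_n\sim H^1_{[(n-1)/2],[n/2]},\qquad\tilde\pi_n\sim H^0_{[n/2],[(n-1)/2]},\end{equation}
where $\sim$ denotes equality up to a factor that is finite and non-zero for $\zeta\neq 0,-1,-2,-1/2$.

\section{Variation of the forms}\label{vs}

In this section, $\zeta$ is any regular value. We will compute the derivative of $Q_1$ on a null vector. The argument adapts Laguerre's method for Pad\'e approximants, which Magnus \cite{m} used to derive Painlev\'e equations. Relations between the derivative of a tau function and its neighbours can also be obtained from the bilinear identities in \cite{r3}, but we need a version for the forms themselves.

\subsection{Riccati equations}
We view $u$ as a three-valued function of $(v,\zeta)$. Let $\rho_0=v(v-v_2)(v-v_3)$, and let $\rho_1=v(c_0+cv)$ be determined by $\rho_1(v_j)=dv_j/d\zeta$ for $j=2,3$. By \eqref{vp},
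\begin{equation}\label{c}
c=\frac 1{v_3-v_2}\,\frac{d}{d\zeta}\log\frac{v_3}{v_2}=\frac{2(\zeta+2)^2}{\zeta(2\zeta+1)(1-\zeta^2)}.
\end{equation}
We consider the two derivations
$$D=\sigma\frac{\partial}{\partial\zeta}+\rho\frac\partial{\partial v},\qquad \sigma\in\{0,1\},\quad\rho=\rho_\sigma.$$
They are chosen so that $D(v-v^\ast)$ is divisible by $v-v^\ast$ for $v^\ast=0,v_2,v_3$. Let $\kappa v^N$ be the leading term of $\rho$. That is, $(\kappa,N)=(1,3)$ if $\sigma=0$ and $(\kappa,N)=(c,2)$ if $\sigma=1$.

\begin{lemma}\label{rl}
There exist polynomials $\alpha$, $\beta$, $\gamma$ in $v$ such that
\begin{equation}\label{ri}Du=\alpha+\beta u+\gamma u^2.\end{equation}
Moreover, $\deg\gamma\leq N-2$ and $\beta+2\gamma u_1=\frac 32\kappa v^{N-1}+\Oh(v^{N-2})$ as $v\to\infty$.
\end{lemma}

\begin{proof}
Let $u^{(1)}$, $u^{(2)}$, $u^{(3)}$ be the branches of $u$. Requiring \eqref{ri} for all three determines $\alpha$, $\beta$, $\gamma$ as rational functions of $v$. They satisfy
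\begin{equation}\label{dl}\beta+\gamma\big(u^{(i)}+u^{(j)}\big)=D\log\big(u^{(i)}-u^{(j)}\big),\qquad i\neq j.\end{equation}

The branches are finite for finite $v$. By \eqref{uv}, they are distinct if $v\neq 0,v_2,v_3$, so $\alpha$, $\beta$, $\gamma$ have no poles at such points. Let $v^\ast$ be one of $0$, $v_2$, $v_3$ and put $s=\sqrt{v-v^\ast}$. The branches are holomorphic in $(s,\zeta)$. By \eqref{vf} and \eqref{uv}, each difference $u^{(i)}-u^{(j)}$ is either a non-vanishing holomorphic function or $s$ times such a function. Since $Ds/s$ is bounded, so are $Du^{(i)}$ and the right-hand side of \eqref{dl}. Subtracting two instances of \eqref{dl} gives $\gamma=\Oh(1/s)$. As $\gamma$ is rational in $v$, it has no pole at $v^\ast$. By \eqref{dl} and \eqref{ri}, neither have $\beta$ and $\alpha$.

Near $v=\infty$, let $u^{(3)}=u_1$. Then $u^{(1)}-u^{(2)}$ is $v^{1/2}$ times a non-vanishing holomorphic function of $(v^{-1/2},\zeta)$, and the other two differences are $v$ times such functions. The right-hand side of \eqref{dl} is therefore asymptotic to $\kappa v^{N-1}/2$ for $(i,j)=(1,2)$, and to $\kappa v^{N-1}$ for $(1,3)$ and $(2,3)$. The combinations $(1,3)-(1,2)$ and $(1,3)+(2,3)-(1,2)$ give the two remaining statements.
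\end{proof}

\subsection{Null vectors}
We write $\dot Q_1$ for the form obtained from $Q_1$ by replacing each $w_k$ by $dw_k/d\zeta$.

\begin{proposition}\label{np}
Suppose that $B\in V_{l,m}$ is non-zero and that $Q_1(B,C)=0$ for all $C\in V_{l,m}$. Then,
\begin{equation}\label{cf}\dot Q_1(B,B)=\left(2m+\frac 32\right)c\,Q_0(B,B)\neq 0.\end{equation}
Moreover, the coefficients of $v^{-l}$ and $v^m$ in $B$ are non-zero.
\end{proposition}

\begin{proof}
The assumption means that the coefficient of $v^k$ in $Bw$ vanishes for $1-m\leq k\leq l+1$. We can thus write $Bw=R_0-R_1$, where $R_0$ contains only powers $v^k$ with $k\geq l+2$, and $R_1$ only powers with $k\leq-m$. The series
$$A=R_0-Bu_0=R_1-Bu_1$$
terminates in both directions, so it is a Laurent polynomial. Hence, $R_0$ and $R_1$ are the expansions of the function $R=A+uB$. Let $\theta$ be the value of $RB$ at $\xi_1$. Since $BR_0=\Oh(v^2)$, the constant term of $B(R_0-R_1)$ is
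\begin{equation}\label{th}Q_0(B,B)=-\theta.\end{equation}

Let a prime denote $\partial/\partial v$. Multiplying \eqref{ri} by $B^2$ and using $uB=R-A$ gives
\begin{equation}\label{kj}\sigma B^2\frac{\partial u}{\partial\zeta}=K+J,\end{equation}
where
\begin{align*}
K&=\alpha B^2-\beta AB+\gamma A^2+\rho\,(A'B-AB'),\\
J&=RB(\beta+2\gamma u)-\gamma R^2-\rho\,(R'B-RB').
\end{align*}
Note that $K$ is a Laurent polynomial in $v$. Since $\rho$ vanishes at $v=0$,
\begin{equation}\label{j0}J_0=\Oh(v^2),\qquad v\to 0.\end{equation}
At $\xi_1$, we have $R'B-RB'=-2m\theta/v+\Oh(v^{-2})$ and $R=\Oh(1)$. Thus, by Lemma \ref{rl},
\begin{equation}\label{j1}J_1=\left(2m+\frac 32\right)\kappa\theta\,v^{N-1}+\Oh(v^{N-2}),\qquad v\to\infty.\end{equation}

First, let $\sigma=1$. Subtracting the two expansions of \eqref{kj} gives $B^2\,\partial w/\partial\zeta=J_0-J_1$. The coefficient of $v$ on the left is $\dot Q_1(B,B)$. By \eqref{th}, \eqref{j0} and \eqref{j1}, this proves the equality in \eqref{cf}.

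Next, let $\sigma=0$. Then $K=-J$, so \eqref{j0} and \eqref{j1} give $K=-(2m+3/2)\theta v^2$. Suppose that $\theta=0$. Then $K=0$, which says that the rational function $-A/B$ of $v$ solves the Riccati equation \eqref{ri}. The cross ratio $\chi$ of this solution and the three branches of $u$ is then a constant different from $0$, $1$ and $\infty$. The monodromy group of $u$ is transitive and contains a transposition, so it is $\mathrm S_3$. It fixes $-A/B$, so $\chi=1/\chi=1-\chi$, which is impossible. Hence $\theta\neq 0$, and \eqref{cf} is proved.

It follows that the coefficient of $v^m$ in $B$ is non-zero. If the coefficient of $v^{-l}$ vanished, \eqref{j0} would improve to $J_0=\Oh(v^3)$, contradicting $K=-(2m+3/2)\theta v^2$.
\end{proof}

\begin{corollary}\label{sc}
At a regular zero of $H^1_{l,m}$, the kernel of $Q_1$ on $V_{l,m}$ is one-dimensional and the zero is simple. Moreover, the two principal minors obtained by omitting $v^{-l}$ or $v^m$ do not vanish there.
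\end{corollary}

\begin{proof}
A kernel of higher dimension would contain a non-zero vector without the term $v^m$. If $B$ spans the kernel, the adjugate of the matrix of $Q_1$ is a non-zero multiple of $BB^{\mathrm t}$. The derivative of $H^1_{l,m}$ is the same multiple of $\dot Q_1(B,B)$, and the two minors are diagonal entries of the adjugate. It remains to apply Proposition \ref{np}.
\end{proof}

\section{Real values of $\zeta$}\label{rs}

Since we treat $p_n$ and $\tilde p_n$ together, it is enough to consider $|\zeta|\leq 1$. When $\zeta$ is real, the forms $Q_e$ will be considered on real Laurent polynomials.

\subsection{Integral representations}
By a \emph{density} we mean a non-zero, positive and absolutely continuous measure.

\begin{lemma}\label{irl}
If $-1<\zeta<-1/2$, then $0<v_2<v_3$, and $u_0$ and $u_1$ are expansions of one function
\begin{equation}\label{us}u_\ast(v)=b_1v+b_0+\int_{v_2}^{v_3}\frac{d\mu(s)}{s-v},\end{equation}
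with $\mu$ a density. If $-1/2<\zeta\leq 1$ and $\zeta\neq 0$, then $v_2<0$ and
\begin{equation}\label{uu}
u_0(v)=a_0+\int_{-\infty}^{v_2}\frac{v\,d\mu(s)}{s(s-v)},\qquad u_1(v)=b_1v-1+\int_I\frac{v\,d\nu(s)}{s-v},
\end{equation}
where $I$ is the interval with endpoints $0$ and $v_3$, and $\mu$, $\nu$ are densities. The formula for $u_1$ also holds for $\zeta=-1/2$.
\end{lemma}

\begin{proof}
Consider the following open intervals $\Gamma$ and closed arcs $\Gamma'$ of $\mathbb R\cup\{\infty\}$.
$$\begin{array}{c|c|c|c}
\text{range of }\zeta&\Gamma&\Gamma\text{ contains}&\Gamma'\\ \hline
-1<\zeta<-1/2&(\zeta,\eta)&\xi_0,\ \xi_1&[v_2,v_3]\\
-1/2<\zeta\leq 1,\ \zeta\neq 0&(\eta,\infty)&\xi_0&[-\infty,v_2]\\
-1/2\leq\zeta<0&(\zeta,0)&\xi_1&[0,v_3]\\
0<\zeta\leq 1&(0,\zeta)&\xi_1&[v_3,0]
\end{array}$$
By \eqref{vp}, in each case $v$ is increasing along $\Gamma$ and maps it bijectively to the complement of $\Gamma'$. There are no non-real critical values, so the inverse map $x(v)$ extends to the complement of $\Gamma'$ in the Riemann sphere. It cannot be real for non-real $v$, and hence maps the upper half-plane into itself.

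The corresponding branch of $u$ has continuous boundary values at all finite points of $\Gamma'$. By \eqref{uv}, $\im u(s+\ti 0)$ is either zero or has the sign of $v_3-s$. It is not identically zero on $\Gamma'$, since $u$ is not rational in $v$.

We now apply Cauchy's formula. In the first two cases, we take $d\mu=\im u(s+\ti 0)\,ds/\pi$, which is positive since $s\leq v_3$ on $\Gamma'$. This gives \eqref{us} and, as $u_0=\Oh(|v|^{1/2})$ at infinity, the formula for $u_0$.

In the last two cases, we obtain a formula like \eqref{us}, with the integral taken over $I$. We have $u_1(v)=-1+\Oh(|v|^{1/3})$ as $v\to 0$, so we may let $v\to 0$ to eliminate $b_0$. This gives the formula for $u_1$, with $d\nu=\im u(s+\ti 0)\,ds/\pi s$. This measure is positive, because $(v_3-s)/s>0$ in the interior of $I$.
\end{proof}

Let us expand these formulas in powers of $v$. For $-1<\zeta<-1/2$, we find that
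\begin{equation}\label{m1}w_k=\int_{v_2}^{v_3}s^{-k-1}\,d\mu(s),\qquad k\in\mathbb Z,\end{equation}
which is a strong Stieltjes moment sequence in the sense of \cite{jtw}. For $-1/2<\zeta\leq 1$ and $\zeta\neq 0$, we obtain from \eqref{ab} that
\begin{subequations}\label{m2}
\begin{align}
\label{m2a}w_k&=\int_{-\infty}^{v_2}s^{-k-1}\,d\mu(s)+\frac{\zeta+2}{\zeta(\zeta+1)}\,\delta_{k,1},&k&\geq 1,\\
\label{m2b}w_{-k}&=\int_I s^k\,d\nu(s)+\frac{2\zeta+1}{\zeta+1}\,\delta_{k,0},&k&\geq 0.
\end{align}
\end{subequations}
The identity \eqref{m2b} remains valid at $\zeta=-1/2$. Since $L[v^k]=w_{-k}$, the next result is immediate from \eqref{m1} and \eqref{m2}.

\begin{lemma}\label{sl}
The forms $Q_0$ and $Q_1$ have the following properties.
\begin{enumerate}
\item[(a)] If $-1<\zeta<-1/2$, both forms are positive definite.
\item[(b)] If $-1/2<\zeta\leq 1$ and $\zeta\neq 0$, then $Q_0$ is positive definite on $\mathbb R[v]$ and negative definite on $v^{-1}\mathbb R[v^{-1}]$.
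\item[(c)] If $0<\zeta\leq 1$, then $Q_1$ is negative definite on $v\mathbb R[v]$ and positive definite on $\mathbb R[v^{-1}]$.
\item[(d)] If $-1/2<\zeta<0$, then $Q_1$ is positive definite on $v\mathbb R[v]$ and on $v^{-1}\mathbb R[v^{-1}]$.
\end{enumerate}
\end{lemma}

\subsection{Intervals without zeroes}
Suppose that a form $Q$ is positive definite on one subspace and negative definite on a complementary one. Such forms are called quasidefinite \cite{v}. If $B=B_++B_-$ is the corresponding decomposition of a non-zero vector, then
\begin{equation}\label{qd}Q(B,B_+-B_-)=Q(B_+,B_+)-Q(B_-,B_-)>0,\end{equation}
so $Q$ is non-degenerate. Applying this on $V_{l,m}$, we obtain the following consequence of Lemma \ref{sl} and \eqref{ph}.

\begin{corollary}\label{zf}
Neither $p_n$ nor $\tilde p_n$ vanishes for $-1<\zeta<-1/2$ or for $0<\zeta\leq 1$. Moreover, $\tilde\pi_n$ does not vanish for $-1/2<\zeta<0$.
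\end{corollary}

Part of the remaining interval can be excluded by a different argument.

\begin{lemma}\label{zsl}
The polynomial $p_n$ does not vanish for $\zeta_\ast<\zeta<0$.
\end{lemma}

\begin{proof}
For $-1/2<\zeta<0$, the inequality $v_3<|v_2|$ is equivalent to $(\zeta+\zeta^{-1}+7)^2>27$, that is, to $\zeta>\zeta_\ast$. We may thus choose $r$ with $v_3<r<|v_2|$. The series $w$ converges on the circle $|v|=r$, where by \eqref{uu}
$$\frac{w}{v}=\frac{a_0+1}v-b_1+\int_{-\infty}^{v_2}\frac{d\mu(s)}{s(s-v)}-\int_0^{v_3}\frac{d\nu(s)}{s-v}.$$
Writing $\re v=ry$, we have
$$\re\frac s{s-v}=\frac 12+\frac 12\cdot\frac{s^2-r^2}{s^2+r^2-2sry}.$$
This is a convex function of $y\in[-1,1]$ if $|s|>r$, and a concave one if $|s|<r$. Hence, $\re(w/v)$ is convex in $y$ and attains its maximum at $v=r$ or $v=-r$.

At these two points, $u_0$ and $u_1$ correspond to real values $x_0>x_1>\zeta$ of $x$, see the table above. By \eqref{uv},
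$$\frac wv=\frac{v-v_3}{v}\left(\frac 1{x_0-\zeta}-\frac 1{x_1-\zeta}\right)<0.$$
Thus, $\re(w/v)<0$ on the whole circle. The Toeplitz matrix $(r^{i-j}w_{1+i-j})$ then has negative definite Hermitian part, so it is invertible. The result follows from \eqref{pta}.
\end{proof}

\section{Behaviour at cusps}\label{cs}

The non-vanishing of $p_n$ at the cusps is known, see \cite{r1} and \cite[\S 3--4]{r2}. However, we also need the signature of $Q_1$ near $0$ and $-1/2$, so we derive both directly. As in \cite[\S 3.2]{r2}, the idea is to rescale the matrix so that it has a finite limit with block structure.

\subsection{The cusp $\zeta=0$}

\begin{lemma}\label{c0}
One has $p_n(0)=1$. If $\zeta<0$ is close to $0$, then $Q_1$ has exactly $\min(l,m)+1$ negative squares on $V_{l,m}$.
\end{lemma}

\begin{proof}
The coefficients $a_k$ are bounded as $\zeta\to 0$. Substituting $x=\zeta X$ and $v=\zeta s$ gives
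$$s=\frac{X^2(\zeta X-2\zeta-1)}{(\zeta+2)X-1},\qquad u=\frac{(\zeta X-1)(X-1)}{(\zeta+2)X-1}.$$
At $\zeta=0$ these expressions are defined and $s$ still has a simple pole, so $\zeta^kb_k$ is bounded. Hence, $w_k$ is bounded for $k\neq 1$, whereas $\zeta w_1\to 2$ by \eqref{ab}. By \eqref{pta}, $p_n(0)=1$.

Moreover, the matrix of $\zeta Q_1/2$ tends to $(\delta_{i+j,0})$. Let $r=\min(l,m)$. On $V_{r,r}$, the limit has $r+1$ positive and $r$ negative squares. Thus, for small negative $\zeta$, $Q_1$ has at least $r+1$ negative squares on $V_{l,m}$. It cannot have more, since by Lemma \ref{sl}(d) it is positive definite on subspaces of codimension $l+1$ and $m+1$.
\end{proof}

\subsection{The cusp $\zeta=-1/2$}

\begin{lemma}\label{c2}
Neither $p_n$ nor $\tilde p_n$ vanishes at $-1/2$. If $\zeta>-1/2$ is close to $-1/2$, then $Q_1$ is positive definite on $V_{l,m}$.
\end{lemma}

\begin{proof}
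Let $\ve=2\zeta+1$ tend to $0$ from above. The coefficients $b_k$ and $a_0$ have finite limits. Substitute $x=\ve X$ and $v=\ve^3s$. Since $u+1=x(x+1)/f(x)$, we find in the limit that
$$s=2X^2(X-1),\qquad\frac{u+1}{\ve}=2X.$$
It follows that
$$\ve^{3k-1}w_k\to A_k,\qquad k\geq 1,$$
where $A_k$ are the Taylor coefficients of $2X(s)$ for the branch with $X(0)=1$. This branch inverts an increasing map from $(2/3,\infty)$ to $(-8/27,\infty)$. As in the proof of Lemma \ref{irl}, $A_k=\int s^{-k-1}\,d\mu_\ast(s)$ for a density $\mu_\ast$ on $(-\infty,-8/27]$.

Consider the matrix of $Q_e$ in the basis
$$\ve^{3i+(3e-1)/2}\,v^{-i},\quad 1-e\leq i\leq l,\qquad\qquad v^j,\quad e\leq j\leq m.$$
The first diagonal block tends to $(A_{e+i+i'})$, which is positive definite for $e=1$ and negative definite for $e=0$. The second diagonal block is $(w_{e-j-j'})$. Its limit is positive definite by \eqref{m2b}. The remaining entries are $\ve^{3i+(3e-1)/2}w_{e+i-j}$. They are $\Oh(\ve^{3j+(1-3e)/2})$ if $e+i-j\geq 1$ and $\Oh(\ve)$ otherwise, so they tend to zero.

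This proves the statement about $Q_1$. It also shows that $H^e_{l,m}$ has a pole at $\zeta=-1/2$ of order exactly
$$\sum_{i=1-e}^l(6i+3e-1)=(l+e)(3l+2)=d(2l+e).$$
By \eqref{ht}, $2l+e=n$ for the determinant in \eqref{pta}, and $2l+e=n-1$ for the one in \eqref{ptb}. In both cases, the order of the pole equals the order of the zero of the prefactor.
\end{proof}

\subsection{The cusp $\zeta=-1$}

\begin{lemma}\label{c1}
One has $p_n(-1)\neq 0$.
\end{lemma}

\begin{proof}
Let $\ve=\zeta+1$ tend to $0$ from above, and substitute $x=\zeta+\ve X$ and $v=v_3+\ve s$. By \eqref{vf} and \eqref{uv},
$$s=\frac{X^2(\zeta-1+\ve X)}{(\zeta+2)X+\zeta},\qquad u=\frac sX.$$
At $\ve=0$ we have $s=-2X^2/(X-1)$. Hence, the expansion of $u_1$ in powers of $s$ converges termwise to that of $(s+\sqrt{s^2+8s})/2$.

With $\mu$ as in \eqref{us}, let $\mu_\ve$ be the image of $\mu/\ve$ under $t\mapsto(t-v_3)/\ve$. We have shown that the moments of $\mu_\ve$ converge to those of the density $\sqrt{-s(s+8)}\,ds/2\pi$ on $[-8,0]$. By \eqref{vp}, the supports of $\mu_\ve$ stay bounded. By \eqref{m1} and an affine change of variable,
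$$\det_{0\leq i,j<n}(w_{1+i-j})=\pm\ve^{n^2}\det_{0\leq i,j<n}\left(\int\frac{s^{i+j}\,d\mu_\ve(s)}{(v_3+\ve s)^{n+1}}\right).$$
Since $v_3\to 1$, the last determinant has a positive limit. The result follows from \eqref{pta}.
\end{proof}

Combining Lemmas \ref{c0}--\ref{c1} with Corollary \ref{zf} at $\zeta=1$, the symmetry $\zeta\mapsto 1/\zeta$ and the fact that $\deg p_n=n(n+1)/2$, we arrive at the following conclusion.

\begin{corollary}\label{rz}
All zeroes of $p_n$ and $\tilde p_n$ are regular.
\end{corollary}

\section{Counting the zeroes}\label{fs}

\subsection{Proof of Theorem \ref{t2}}
By Corollary \ref{rz}, \eqref{ph} and Corollary \ref{sc}, all zeroes of $\pi_n$ are simple. The spaces $V_{[(n-1)/2],[n/2]}$ are nested, each being obtained from the previous one by adding a monomial at one end. Thus, Corollary \ref{sc} also shows that $\pi_{n-1}$ and $\pi_n$ have no common zero. The same statements then hold for $\tilde\pi_n$.

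The pair $(p_{n-1},\tilde p_n)$ equals either $(\pi_{n-1},\pi_n)$ or $(\tilde\pi_{n-1},\tilde\pi_n)$. Since $p_{n-1}(0)\neq 0$ and $\tilde p_n(-1)\neq 0$, Theorem \ref{t2} follows.

\subsection{Proof of Theorem \ref{t1}}
We count the zeroes of all the determinants $H^1_{l,m}$. Let $N_{l,m}(\zeta)$ be the number of negative squares of $Q_1$ on $V_{l,m}$.

\begin{proposition}\label{cp}
The function $H^1_{l,m}$ has exactly $\min(l,m)+1$ zeroes in the interval $-1/2<\zeta<0$. For $\zeta$ in this interval, $N_{l,m}(\zeta)$ is the number of these zeroes to the left of $\zeta$.
\end{proposition}

\begin{proof}
By Lemma \ref{c2}, the rational function $H^1_{l,m}$ is not identically zero, and $N_{l,m}=0$ near $-1/2$. The function $N_{l,m}$ can only change at zeroes of $H^1_{l,m}$. At such a zero, the kernel of $Q_1$ is spanned by one real vector $B$, by Corollary \ref{sc}.

Write $B=B_++B_-$, with $B_+\in\mathbb R[v]$ and $B_-\in v^{-1}\mathbb R[v^{-1}]$. Since $vB_-\in V_{l,m}$,
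$$Q_0(B,B_-)=Q_1(B,vB_-)=0.$$
By Lemma \ref{sl}(b) and \eqref{qd}, it follows that
$$Q_0(B,B)=Q_0(B,B_+-B_-)>0.$$
Moreover, \eqref{c} shows that $c<0$ for $-1/2<\zeta<0$. Thus, \eqref{cf} gives $\dot Q_1(B,B)<0$. This means that the simple eigenvalue which vanishes at the given point has a negative derivative there. Hence, $N_{l,m}$ increases by exactly one at each zero. By Lemma \ref{c0}, its final value is $\min(l,m)+1$.
\end{proof}

By \eqref{ph}, it follows that $\pi_n$ has exactly $[(n+1)/2]$ zeroes in the interval $-1/2<\zeta<0$. By Corollaries \ref{zf} and \ref{rz}, it has no other zeroes in $-1\leq\zeta\leq 1$, and $\tilde\pi_n$ has none at all there. Thus, we have found all real zeroes of $\pi_n$. The real zeroes of $p_n$ are these numbers if $n$ is odd, and their reciprocals if $n$ is even.

Let $N_n=N_{[(n-1)/2],[n/2]}$. By Proposition \ref{cp}, $N_n(\zeta)\geq k$ if and only if $\zeta>\zeta_{n,k}$. Restricting a form to a subspace of codimension one decreases the number of negative squares by zero or one, so
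$$N_n\leq N_{n+1}\leq N_n+1.$$
This gives \eqref{il} with weak inequalities. They are strict, since $\pi_n$ and $\pi_{n+1}$ have no common zero.

Finally, Lemma \ref{zsl} gives $\zeta_{n,k}\leq\zeta_\ast$ for odd $n$. For even $n$, the same bound follows from $\zeta_{n,k}<\zeta_{n-1,k}$. This proves Theorem \ref{t1}.

\subsection{Proof of Theorem \ref{t3}}
By \eqref{inv}, the substitution that inverts $\zeta$ and all the variables multiplies $F$, $G$ and $S_n$ by monomials. Hence, for regular $\zeta$ and $z\neq 0$, $P_n(z,\zeta)=0$ if and only if $P_n(1/z,1/\zeta)=0$. Since $\xi_2$ is also inverted, we may assume that $-1<\zeta<-1/2$. Then
$$\zeta<\eta<0<\xi_2<1,$$
and $v$ maps $[\xi_2,1]$ bijectively to $[v_2,v_3]$. We denote the inverse map by $z(s)$.

With $\mu$ as in \eqref{us}, let $B$ be the monic orthogonal polynomial of degree $n-1$ for the density $d\lambda(s)=s^{-n}d\mu(s)$. Its zeroes $s_1<\dots<s_{n-1}$ lie in the open interval $(v_2,v_3)$. Put
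\begin{equation}\label{rr}
R_\ast(v)=v^n\int\frac{B(s)\,d\lambda(s)}{s-v}=\frac{v^n}{B(v)}\int\frac{B(s)^2\,d\lambda(s)}{s-v},
\end{equation}
where the second equality follows from orthogonality. Then $R_\ast=\Oh(v^n)$ at $0$ and $R_\ast=\Oh(1)$ at $\infty$. By \eqref{us},
$$A(v)=R_\ast(v)-u_\ast(v)B(v)=-(b_1v+b_0)B(v)+\int\frac{v^nB(s)-s^nB(v)}{s-v}\,d\lambda(s).$$
This is a real polynomial, of degree at most $n$ by the behaviour at infinity. Moreover,
$$\frac{A(s_j)}{B'(s_j)}=s_j^n\int\frac{B(s)\,d\lambda(s)}{(s-s_j)B'(s_j)}>0,$$
since the integral is a Christoffel number.

Consider the function
$$\Psi(s)=\frac{A(s)}{B(s)}+u(z(s)),\qquad v_2\leq s\leq v_3.$$
It tends to $-\infty$ to the left of each $s_j$ and to $+\infty$ to the right. At the endpoints,
$$\Psi(v_2)=\frac{R_\ast(v_2)}{B(v_2)}+u(\xi_2)-u(\eta),\qquad\Psi(v_3)=\frac{R_\ast(v_3)}{B(v_3)},$$
where we used $u(1)=u(\zeta)=0$. By \eqref{rr}, $R_\ast/B$ is positive at $v_2$ and negative at $v_3$. By \eqref{uv},
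$$u(\xi_2)-u(\eta)=(v_2-v_3)\left(\frac 1{\xi_2-\zeta}-\frac 1{\eta-\zeta}\right)>0.$$
Thus, $\Psi$ changes sign in each of the $n$ intervals into which the points $s_j$ divide $(v_2,v_3)$. We obtain $n$ distinct points $z\in(\xi_2,1)$ such that the polynomial $A(v)+u(z)B(v)$ vanishes at $v=v(z)$.

Fix such a point and write this polynomial as $(v-v(z))\,C(v)$. With $U$ as in Lemma \ref{tl},
$$A+uB=\big(v-v(z)\big)(C+UB).$$
Both expansions of the left-hand side are expansions of $R_\ast$. Hence, $C+U_0B=\Oh(v^n)$ at $0$ and $C+U_1B=\Oh(1/v)$ at $\infty$. Subtracting, we see that the coefficients of $1,v,\dots,v^{n-1}$ in $(U_0-U_1)B$ vanish. In other words, the coefficients of $B$ form a null vector of the matrix $(W_{i-j})$. By Lemma \ref{tl}, $P_n(z,\zeta)=0$. This proves Theorem \ref{t3}. Note that there are no other zeroes, as $P_n(\xi_0,\zeta)\neq 0$ by Corollary \ref{zf}.

\subsection{Polynomials of Bazhanov and Mangazeev}
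We end with an application to the polynomials $\mathcal P_n(y,z)$ of \cite{bm}, which give the ground state eigenvalue of Baxter's $Q$-operator for the supersymmetric eight-vertex model. By \cite[Prop.\ 5.1]{r2},
$$\mathcal P_n\left(y,\frac{\zeta}{(\zeta+2)(2\zeta+1)}\right)\sim(\zeta y+\zeta+2)^n\,P_n\left(\frac{\zeta(y+2\zeta+1)}{\zeta y+\zeta+2},\zeta\right),$$
where the omitted factor is independent of $y$ and non-zero for regular $\zeta$. As $\zeta$ runs through $(-1,-1/2)$, the second argument on the left covers $(1,\infty)$. For such $\zeta$, the first argument on the right maps $y<0$ bijectively to $(\xi_2,1)$. Theorem \ref{t3} thus has the following consequence.

\begin{corollary}
For $z>1$, the polynomial $y\mapsto\mathcal P_n(y,z)$ has $n$ zeroes, all simple and negative.
\end{corollary}

\end{document}
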